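\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\eff}{\mathrm{eff}}

\title{Diffusion approximation for nonlocal equations in randomly evolving media: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider evolution equations of convolution type in a medium that is periodic in space and stationary random in time. Kleptsyna, Piatnitski and Popier showed that the normalized homogenization error converges in law to the solution of a heat equation with additive noise. We give a short proof of this theorem under the same hypotheses. The maximum principle, applied to plane waves, gives a pathwise expansion of the solution with an explicit remainder. The theorem then reduces to a finite-dimensional invariance principle. The same argument covers non-symmetric kernels, including those with a random effective drift.
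\end{abstract}

\section{Introduction}

This paper concerns the behaviour, as $\eps\to0$, of the solution to
\begin{equation}\label{eq:main}
\begin{gathered}
\partial_t u^\eps(x,t)=\frac1{\eps^{d+2}}\int_{\R^d}a\Big(\frac{x-y}\eps\Big)\Lambda\Big(\frac x\eps,\frac y\eps,\frac t{\eps^2}\Big)\big(u^\eps(y,t)-u^\eps(x,t)\big)\,dy,\\
u^\eps(x,0)=\imath(x),
\end{gathered}
\end{equation}
in $\R^d\times(0,T]$. The kernel $a$ is a probability density with a finite third moment. The rate $\Lambda$ is periodic in its spatial arguments and stationary random in time.

For time-independent periodic rates, homogenization was proved by Piatnitski and Zhizhina in \cite{PZ17} for symmetric kernels, and in \cite{PZ19} for non-symmetric ones, where a moving frame is needed. Their work \cite{PZ23} treats rates that are random in time. In the symmetric case $u^\eps$ converges to the solution $u^0$ of a deterministic heat equation.

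The next term of the expansion is random. For parabolic differential operators, Kleptsyna, Piatnitski and Popier described it by a stochastic partial differential equation (SPDE), in \cite{KPP15} for the diffusive scaling and in \cite{KPP16,KPP20} for other scalings. In \cite{KPP26} they obtained the corresponding theorem for \eqref{eq:main}, and we know of no other proof of it. They insert a two-scale expansion around $u^0$ and split the remainder into seven auxiliary Cauchy problems. These are handled with further correctors and with the cell estimates, a priori bounds and homogenization theorem of \cite{PZ23}.

\medskip
We reprove this theorem without splitting the remainder. In the unscaled variables, a plane wave of small frequency $\theta$ evolves approximately into a periodic modulation of itself, multiplied by
$$
\exp\int_0^s\big(i\theta\cdot\mu_1+(i\theta)^{\otimes2}\cdot\mu_2+(i\theta)^{\otimes3}\cdot\mu_3\big)\,dr,
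$$
where the $\mu_j$ are stationary processes. The three terms give the moving frame, the effective diffusion together with the noise, and the drift of the SPDE. Since the random coefficients stay in the exponent, the singular source term $\eps^{-1}(\mu_2-\E\mu_2)\cdot\nabla\nabla u^0$ of \cite{KPP26} never appears, and the error is controlled by the maximum principle alone. Apart from elementary analysis and probability, we use only Birkhoff's theorem and the invariance principle for martingales.

The ingredients have a history. Approximate Bloch waves built from finitely many correctors are the Taylor--Bloch waves of Benoit and Gloria \cite{BG}. Exact Floquet--Bloch theory was applied to autonomous convolution-type operators in \cite{PSSZ22,PSSZ25}. In probability, the analogous idea is Nagaev's method \cite{Na}, whose versions for random environments appear in \cite{DFGV,Ha}. The first two correctors, and the idea of retaining the random diffusion matrix in an intermediate approximation, are in \cite{PZ23}. We also use Doeblin's minorization argument, Gordin's martingale approximation \cite{Go}, and a variant of the finite-horizon approximation of the correctors in \cite{KPP26}.

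\medskip
Section \ref{s:setup} contains the hypotheses and the correctors. Section \ref{s:sym} proves the main theorem of \cite{KPP26}, which concerns symmetric kernels (Theorem \ref{th:sym}). Section \ref{s:nonsym} deduces the non-symmetric result from the same estimates (Theorem \ref{th:nonsym}). There we drop the assumption of \cite{KPP26} that the effective drift is deterministic, and we correct two points in the printed statement. Two elementary lemmata are proved in the Appendix.

\section{The setup}\label{s:setup}

Let $\mathcal T_s$, $s\in\R$, be an ergodic measure preserving flow on a standard probability space $(\Omega,\mathcal F,\mathbf P)$, and let $\Lambda(x,y,s)=\boldsymbol\Lambda(x,y,\mathcal T_s\omega)$ with $\boldsymbol\Lambda$ measurable. Denote by $\mathcal F_{\le r}$ and $\mathcal F_{\ge r}$ the completed $\sigma$-algebras generated by the values of $\Lambda$ at times $s\le r$ and $s\ge r$. Let $\rho(r)$ be the maximal correlation between square integrable variables measurable with respect to $\mathcal F_{\le0}$ and $\mathcal F_{\ge r}$. The hypotheses are those of \cite{KPP26}.
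\begin{itemize}
\item[\bf H1] $a\ge0$, $\int_{\R^d}a(z)\,dz=1$ and $\int_{\R^d}a(z)|z|^3dz<\infty$.
\item[\bf H2] $\Lambda$ is $\mathbb Z^d$-periodic in $x$ and in $y$, and $0<\Lambda^-\le\Lambda\le\Lambda^+$ for some constants $\Lambda^\pm$.
\item[\bf H3] $\int_0^\infty\rho(r)\,dr<\infty$.
\item[\bf H4] $\imath$ belongs to the Schwartz class.
\end{itemize}
We write $\|\cdot\|$ for the supremum norm in the space variable and a dot for the full contraction of tensors. Periodic functions are identified with functions on $\T^d$. Equations in time are understood in integrated form. The constants $C,c,\gamma,\delta>0$ are deterministic and depend only on $d,a,\Lambda^\pm,T,\imath$.

In the variables $\xi=x/\eps$, $s=t/\eps^2$, the generator of \eqref{eq:main} is
$$
L_sf(\xi)=\int_{\R^d}a(z)\Lambda(\xi,\xi-z,s)\big(f(\xi-z)-f(\xi)\big)\,dz .
$$
It is bounded on $L^2(\R^d)$ and on bounded Borel functions. In both spaces the propagator of $\partial_s-L_s$ is given by the Picard series
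\begin{equation}\label{eq:picard}
P_{s,r}=e^{-\Lambda^+(s-r)}\sum_{n\ge0}\ \int_{r<r_1<\dots<r_n<s}(L_{r_n}+\Lambda^+)\cdots(L_{r_1}+\Lambda^+)\,dr_1\dots dr_n .
\end{equation}
For $f\ge0$ we have $(L_s+\Lambda^+)f\ge\Lambda^-a*f\ge0$. Since $P_{s,r}1=1$, the operator $P_{s,r}$ is a Markov kernel, and it commutes with integer translations. We thus have the maximum principle and Duhamel's formula:
\begin{equation}\label{eq:duhamel}
\|P_{s,r}f\|\le\|f\|,\qquad \psi(s)=P_{s,r}\psi(r)+\int_r^sP_{s,q}\,(\partial_q-L_q)\psi(q)\,dq .
\end{equation}

\begin{lemma}\label{l:doeblin}
There are probability measures $\pi_r\ge\delta\,d\xi$ on $\T^d$, $r\in\R$, such that for all bounded periodic $f$ and all $s\ge r$
\begin{equation}\label{eq:decay}
\|P_{s,r}f-\pi_rf\|\le Ce^{-\gamma(s-r)}\|f\|,\qquad \pi_sP_{s,r}f=\pi_rf .
\end{equation}
\end{lemma}

The proof is in the Appendix. Applying $\pi_s$ to Duhamel's formula, we get for periodic $\psi$
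\begin{equation}\label{eq:mean}
\frac d{ds}\,\pi_s\psi=\pi_s(\partial_s-L_s)\psi .
\end{equation}
Moreover, if $f(\xi,s)$ is bounded and periodic in $\xi$, and $\pi_sf(s)=0$ for all $s$, then by \eqref{eq:decay} the function $\chi(s)=\int_{-\infty}^sP_{s,r}f(r)\,dr$ is the unique bounded periodic solution of $(\partial_s-L_s)\chi=f$ with $\pi_s\chi=0$.

All the correctors come from one recursion. For $l=1,2,3$ put
$$
K_lf(\xi,s)=\frac1{l!}\int_{\R^d}a(z)\Lambda(\xi,\xi-z,s)\,f(\xi-z,s)\otimes(-z)^{\otimes l}\,dz .
$$
Starting from $\chi_0=1$, define $\mu_j(s)$ and $\chi_j(\xi,s)$ for $j=1,2,3$ by
\begin{equation}\label{eq:cell}
\begin{gathered}
\mu_j=\pi_s\sum_{l=1}^jK_l\chi_{j-l},\\
(\partial_s-L_s)\chi_j=\sum_{l=1}^j\big(K_l\chi_{j-l}-\mu_l\otimes\chi_{j-l}\big),\qquad\pi_s\chi_j=0 .
\end{gathered}
\end{equation}
At each step the right-hand side of the equation has zero $\pi_s$-mean, so $\chi_j$ exists. The $\mu_j$ and $\chi_j$ are bounded by $C$. They are stationary because the construction commutes with time shifts. We set
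\begin{equation}\label{eq:eff}
\begin{gathered}
\beta=-\mu_1,\quad\Theta=\mu_2,\quad\Theta^\eff=\E\Theta,\quad\widetilde\Theta=\Theta-\Theta^\eff,\quad H^\eff=\E\mu_3,\\
\mathcal C=\int_0^\infty\E\big(\widetilde\Theta(s)\otimes\widetilde\Theta(0)+\widetilde\Theta(0)\otimes\widetilde\Theta(s)\big)ds,\qquad A^\eff=\mathcal C^{1/2}.
\end{gathered}
\end{equation}
Proposition \ref{p:clt} will show that $\mathcal C$ is a well-defined symmetric positive semi-definite $d^2\times d^2$ matrix.

\section{The symmetric case}\label{s:sym}

The symmetry hypothesis is the following.
\begin{itemize}
\item[\bf H5] $a(-z)=a(z)$ and $\Lambda(x,y,s)=\Lambda(y,x,s)$.
\end{itemize}
It makes the measure $a(z)\Lambda(\xi,\xi-z,s)\,d\xi\,dz$ on $\T^d\times\R^d$ invariant under $(\xi,z)\mapsto(\xi-z,-z)$. Hence $L_sf$, for periodic $f$, and $K_11$ have zero integral over $\T^d$. It follows that $\pi_s$ is the Lebesgue measure and that $\beta=0$. So $\chi_1$ is the stationary mean-zero solution of
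$$
\partial_s\chi_1-L_s\chi_1=-\int_{\R^d}a(z)\Lambda(\xi,\xi-z,s)\,z\,dz,
$$
and
$$
\Theta^\eff=\E\int_{\T^d}(K_21+K_1\chi_1)\,d\xi,\qquad
H^\eff=\E\int_{\T^d}(K_31+K_2\chi_1+K_1\chi_2)\,d\xi .
$$
These are the corrector and the effective coefficients of \cite{KPP26}.

\begin{theorem}[\cite{KPP26}]\label{th:sym}
Assume {\bf H1}--{\bf H5}. Then $\Theta^\eff$ is positive definite. Let $u^0$ solve
\begin{equation}\label{eq:hom}
\partial_tu^0=\operatorname{div}(\Theta^\eff\nabla u^0),\qquad u^0(\cdot,0)=\imath .
\end{equation}
As $\eps\to0$, the function $\frac1\eps(u^\eps-u^0)-\chi_1\big(\frac x\eps,\frac t{\eps^2}\big)\cdot\nabla u^0$ converges in law in $L^2(\R^d\times(0,T))$ to the unique solution of
\begin{equation}\label{eq:spde}
\begin{gathered}
dv-\operatorname{div}(\Theta^\eff\nabla v)\,dt=(A^\eff dW_t)\cdot\nabla\nabla u^0+H^\eff\cdot\nabla\nabla\nabla u^0\,dt,\\
v(\cdot,0)=0,
\end{gathered}
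\end{equation}
where $W$ is a standard Brownian motion in $\R^{d^2}$.
\end{theorem}

Subsections \ref{ss:wave}--\ref{ss:clt} do not use {\bf H5}. We keep $\pi_s$ and $\beta$ in the formulas so that Section \ref{s:nonsym} needs no new computation.

\subsection{Expansion of plane waves}\label{ss:wave}

For $\theta\in\R^d$ and $s\ge0$ define
$$
w^\theta(\xi,s)=e^{-i\theta\cdot\xi}\big(P_{s,0}\,e^{i\theta\cdot(\cdot)}\big)(\xi),\qquad
\lambda^\theta=\sum_{j=1}^3(i\theta)^{\otimes j}\cdot\mu_j,\qquad
\mathcal E^\theta(s)=\exp\int_0^s\lambda^\theta\,dr .
$$
The function $w^\theta$ is periodic in $\xi$, and $|w^\theta|\le1$. Errors will be measured by
$$
\nu(\tau)=\int_{\R^d}a(z)|z|^3\min\{1,\tau|z|\}\,dz .
$$
By {\bf H1}, $\nu(\tau)\to0$ as $\tau\to0$. Also $\nu(q\tau)\le(1+q)\nu(\tau)$ for $q\ge0$, and $\tau\le C\nu(\tau)$ for $\tau\le1$.

\begin{prop}\label{p:wave}
For $|\theta|\le1$ and $s\ge0$,
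$$
\big\|w^\theta(s)-(1+i\theta\cdot\chi_1(s))\,\mathcal E^\theta(s)\big\|\le C\big(|\theta|e^{-\gamma s}+|\theta|^2+s|\theta|^3\nu(|\theta|)\big).
$$
\end{prop}

We first bound $\mathcal E^\theta$, by the usual argument for the positivity of an effective matrix.

\begin{lemma}\label{l:pos}
For $k\in\R^d$ and $s\ge0$ we have $\int_0^sk\cdot\Theta(r)k\,dr\ge(cs-C)|k|^2$. Consequently $k\cdot\Theta^\eff k\ge c|k|^2$, and $|\mathcal E^\theta(s)|\le C$ for $|\theta|\le1$.
\end{lemma}

\begin{proof}
Let $|k|=1$, $\psi=k\cdot\chi_1$ and
$$
\Gamma(\xi,s)=\frac12\int_{\R^d}a(z)\Lambda(\xi,\xi-z,s)\big(\psi(\xi-z,s)-\psi(\xi,s)-k\cdot z\big)^2dz .
$$
Expanding the square gives
$$
\Gamma=\tfrac12L_s(\psi^2)-\psi\,(L_s\psi+k\cdot K_11)+k^{\otimes2}\cdot(K_1\chi_1+K_21).
$$
By \eqref{eq:cell}, $L_s\psi+k\cdot K_11=\partial_s\psi+k\cdot\mu_1$. Applying $\pi_s$, and using \eqref{eq:mean} and $\pi_s\psi=0$, we find
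$$
k\cdot\Theta(s)k=\pi_s\Gamma+\frac12\frac d{ds}\,\pi_s(\psi^2).
$$
The difference $\psi(\xi-z,s)-\psi(\xi,s)$ has zero Lebesgue mean in $\xi$. So $\pi_s\ge\delta\,d\xi$ and Jensen's inequality give $\pi_s\Gamma\ge\frac12\delta\Lambda^-\int a(z)(k\cdot z)^2dz\ge c$. Since $\psi$ is bounded, integration in $s$ proves the first claim. For the second, take expectations, divide by $s$ and let $s\to\infty$. For the third, note that $|\mathcal E^\theta(s)|=\exp(-\int_0^s\theta\cdot\Theta\theta\,dr)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:wave}]
We have $(\partial_s-L_s)(e^{i\theta\cdot\xi}f)=e^{i\theta\cdot\xi}\mathcal Lf$, where
$$
\mathcal L=\partial_s-L_s-V,\qquad Vf(\xi)=\int_{\R^d}a(z)\Lambda(\xi,\xi-z,s)(e^{-i\theta\cdot z}-1)f(\xi-z)\,dz .
$$
In particular $\mathcal Lw^\theta=0$. Taylor's formula for $e^{-i\theta\cdot z}$ gives
$$
\|Vf\|\le C|\theta|\,\|f\|,\qquad
\Big\|Vf-\sum_{l=1}^3(i\theta)^{\otimes l}\cdot K_lf\Big\|\le C|\theta|^3\nu(|\theta|)\,\|f\| .
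$$
Let $\phi=\sum_{j=0}^3(i\theta)^{\otimes j}\cdot\chi_j$. Then
$$
\mathcal L(\phi\,\mathcal E^\theta)=\big(\partial_s\phi-L_s\phi+\lambda^\theta\phi-V\phi\big)\,\mathcal E^\theta .
$$
If $V$ is replaced by its Taylor polynomial, the bracket becomes a polynomial in $\theta$ with bounded coefficients. Its terms of degree at most three vanish by \eqref{eq:cell}. Hence $\|\mathcal L(\phi\,\mathcal E^\theta)\|\le C|\theta|^3\nu(|\theta|)$.

To match the initial value, let $g(s)=i\theta\cdot P_{s,0}\chi_1(0)$. Then $\mathcal Lg=-Vg$, and $\|g(s)\|\le C|\theta|e^{-\gamma s}$ by \eqref{eq:decay}. Thus $\psi=w^\theta-\phi\,\mathcal E^\theta+g$ satisfies
$$
\|\psi(0)\|\le C|\theta|^2,\qquad\|\mathcal L\psi(s)\|\le C\big(|\theta|^3\nu(|\theta|)+|\theta|^2e^{-\gamma s}\big).
$$
Applying \eqref{eq:duhamel} to $e^{i\theta\cdot\xi}\psi$ gives $\|\psi(s)\|\le C(|\theta|^2+s|\theta|^3\nu(|\theta|))$. The claim follows from this, the bound on $g$, and $\|\phi-1-i\theta\cdot\chi_1\|\le C|\theta|^2$.
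\end{proof}

\subsection{Estimate of the remainder $R^\eps$}\label{ss:rem}

Introduce the processes
$$
b^\eps(t)=\frac1\eps\int_0^t\beta\Big(\frac r{\eps^2}\Big)dr,\quad
\kappa^\eps(t)=\frac1\eps\int_0^t\widetilde\Theta\Big(\frac r{\eps^2}\Big)dr,\quad
H^\eps(t)=\int_0^t\mu_3\Big(\frac r{\eps^2}\Big)dr,
$$
and write $x^\eps=x-b^\eps(t)$. Under {\bf H5}, $x^\eps=x$. With $u^0$ given by \eqref{eq:hom}, put
\begin{align}
U^\eps(x,t)&=\frac{u^\eps(x,t)-u^0(x^\eps,t)}\eps-\chi_1\Big(\frac x\eps,\frac t{\eps^2}\Big)\cdot\nabla u^0(x^\eps,t),\label{eq:U}\\
v^\eps(x,t)&=\kappa^\eps(t)\cdot\nabla\nabla u^0(x,t)+H^\eps(t)\cdot\nabla\nabla\nabla u^0(x,t),\nonumber\\
R^\eps(x,t)&=U^\eps(x,t)-v^\eps(x^\eps,t).\nonumber
\end{align}

\begin{prop}\label{p:rem}
For every realization of the medium, all $0<\eps\le1$ and all $t\in[0,T]$,
$$
\|R^\eps(\cdot,t)\|_{L^2(\R^d)}\le C\big(e^{-\gamma t/\eps^2}+\nu(\eps)+\eps|\kappa^\eps(t)|^2\big).
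$$
\end{prop}

The passage from plane waves to $L^2(\R^d)$ uses the following consequence of Bessel's inequality, proved in the Appendix.

\begin{lemma}\label{l:bessel}
Let $G(k,\xi)$ be measurable and periodic in $\xi$, with $|G(k,\xi)|\le(1+|k|)^{-d-1}$. Then for $0<\eps\le1$ the function $x\mapsto\int_{\R^d}e^{ik\cdot x}G(k,x/\eps)\,dk$ has $L^2(\R^d)$ norm at most $C$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{p:rem}]
Fix $t$. For $k\in\R^d$ write $\theta=\eps k$, $s=t/\eps^2$ and
$$
Q=-t\,k\cdot\Theta^\eff k,\qquad S=(ik)^{\otimes2}\cdot\kappa^\eps(t)+(ik)^{\otimes3}\cdot H^\eps(t).
$$
By definition, $e^{ik\cdot b^\eps}\mathcal E^\theta(s)=e^{Q+\eps S}$. Let $\hat\imath$ be the Fourier transform of $\imath$, normalized so that $\imath(x)=\int e^{ik\cdot x}\hat\imath(k)\,dk$. By superposition,
$$
u^\eps(x,t)=\int e^{ik\cdot x}\,w^\theta(x/\eps,s)\,\hat\imath(k)\,dk,\qquad u^0(x,t)=\int e^{ik\cdot x}e^Q\,\hat\imath(k)\,dk .
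$$
Therefore $R^\eps(x,t)=\int e^{ik\cdot x^\eps}F(k,x/\eps)\,\hat\imath(k)\,dk$, where
\begin{align*}
\eps F&=e^{ik\cdot b^\eps}w^\theta-(1+i\theta\cdot\chi_1+\eps S)\,e^Q\\
&=e^{ik\cdot b^\eps}\big[w^\theta-(1+i\theta\cdot\chi_1)\mathcal E^\theta\big]
+i\theta\cdot\chi_1\big[e^{Q+\eps S}-e^Q\big]+\big[e^{Q+\eps S}-(1+\eps S)e^Q\big].
\end{align*}

Suppose that $\eps|k|\le1$. By Lemma \ref{l:pos} the exponential function is bounded by $C$ at $Q$ and at $Q+\eps S$, hence on the segment joining them. So the last two brackets are bounded by $C\eps|S|$ and $C\eps^2|S|^2$. Proposition \ref{p:wave} bounds the first, and we obtain
$$
|F|\le C\big(|k|e^{-\gamma s}+|k|^3\nu(\eps|k|)+\eps|k|^2+\eps|S|^2\big).
$$
This bound also holds when $\eps|k|>1$. Indeed, $|w^\theta|\le1$ and $e^Q\le1$ then give $|F|\le C(|k|+|S|)\le C\eps|k|(|k|+|S|)$.

Since $|S|\le|k|^2|\kappa^\eps(t)|+C|k|^3$, we conclude that for all $k$
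$$
|F|\le C(1+|k|)^6\big(e^{-\gamma s}+\nu(\eps)+\eps|\kappa^\eps(t)|^2\big).
$$
As $\hat\imath$ decays rapidly, Lemma \ref{l:bessel} applies to a constant multiple of $e^{-ik\cdot b^\eps}F\,\hat\imath$ and gives the result.
\end{proof}

\subsection{Convergence of $\kappa^\eps$}\label{ss:clt}

This is the only step that uses {\bf H3}.

\begin{prop}\label{p:clt}
The integral defining $\mathcal C$ in \eqref{eq:eff} converges absolutely, $\mathcal C$ is a covariance matrix, and $\kappa^\eps$ converges in law in $C([0,T];\R^{d^2})$ to $A^\eff W$.
\end{prop}

We first show that $\Theta(0)$ depends little on the medium at distant times.

\begin{lemma}\label{l:local}
For every $r>0$ there is a random matrix $\Theta'$, measurable with respect to both $\mathcal F_{\ge-r}$ and $\mathcal F_{\le r}$, such that $|\Theta(0)-\Theta'|\le Ce^{-\gamma r}$.
\end{lemma}

\begin{proof}
Replace $\Lambda$ by the constant $\Lambda^-$ for $|s|>r$. The construction of $\pi_s$, $\chi_j$ and $\mu_j$ uses only {\bf H1} and {\bf H2}, so it applies to the new rate. Mark the resulting objects by primes. Then $\Theta'=\mu_2'(0)$ has the required measurability.

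Both $\pi_0f$ and $\pi_0'f$ are approximated by $P_{r,0}f$ as in \eqref{eq:decay}, so $|\pi_0f-\pi_0'f|\le Ce^{-\gamma r}\|f\|$. On $[-r,0]$ the difference $\psi=\chi_1-\chi_1'$ solves $(\partial_s-L_s)\psi=\mu_1'-\mu_1$, and the right-hand side does not depend on $\xi$. By \eqref{eq:duhamel} and \eqref{eq:decay}, $\psi(0)$ is within $Ce^{-\gamma r}$ of a constant. Its mean $\pi_0\psi(0)=(\pi_0'-\pi_0)\chi_1'(0)$ is $O(e^{-\gamma r})$, so $\|\psi(0)\|\le Ce^{-\gamma r}$. It remains to insert these two bounds in $\Theta(0)=\pi_0(K_1\chi_1+K_21)$.
\end{proof}

We use the martingale invariance principle in the following form; see \cite[Theorem 18.3]{Bi} and, for vectors, \cite[Theorem VIII.3.33]{JS}. If $(D_n)$ is a stationary ergodic sequence of square integrable martingale differences in $\R^N$, then the polygonal line with vertices $(\eps^2n,\ \eps\sum_{0\le m<n}D_m)$ converges in law in $C([0,T];\R^N)$ to the Brownian motion with covariance $\E(D_0\otimes D_0)$.

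\begin{proof}[Proof of Proposition \ref{p:clt}]
Write $Y=\widetilde\Theta$ and $\E_n=\E(\,\cdot\,|\mathcal F_{\le n})$. By Lemma \ref{l:local} and stationarity, $Y(q)$ is within $Ce^{-\gamma r}$ of a bounded centred variable that is measurable with respect to both $\mathcal F_{\ge q-r}$ and $\mathcal F_{\le q+r}$. Take $s>0$, $r=s/3$ and $q=-s,0,s$. The definition of $\rho$ shows that each of
$$
\|\E_0Y(s)\|_{L^2(\Omega)},\qquad\|Y(-s)-\E_0Y(-s)\|_{L^2(\Omega)},\qquad|\E(Y(s)\otimes Y(0))|
$$
is at most $C(\rho(s/3)+e^{-\gamma s/3})$, which is integrable in $s$. In particular $\mathcal C$ is well defined and equals $\lim_nn^{-1}\E(\int_0^nY\,ds)^{\otimes2}$.

Following Gordin \cite{Go}, define stationary sequences in $L^2(\Omega)$ by
\begin{align*}
Z_n&=\int_n^\infty\E_nY(s)\,ds-\int_{-\infty}^n\big(Y(s)-\E_nY(s)\big)\,ds,\\
D_n&=\int_n^{n+1}Y(s)\,ds+Z_{n+1}-Z_n=\int_\R(\E_{n+1}-\E_n)Y(s)\,ds .
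\end{align*}
The last expression shows that the $D_n$ are martingale differences. They form an ergodic sequence, because $\rho(r)\downarrow0$ makes $\mathcal T_1$ mixing on the $\sigma$-algebra generated by $\Lambda$. We have
$$
\int_0^nY(s)\,ds=\sum_{0\le m<n}D_m+Z_0-Z_n ,
$$
and comparing covariances gives $\E(D_0\otimes D_0)=\mathcal C$. Since $Z_0\in L^2(\Omega)$, for each $\eta>0$
$$
\mathbf P\Big(\eps\max_{0\le n\le T/\eps^2+1}|Z_n|>\eta\Big)\le(T\eps^{-2}+2)\,\mathbf P(|Z_0|>\eta/\eps)\to0 .
$$
As $Y$ is bounded, the uniform distance between $\kappa^\eps(t)=\eps\int_0^{t/\eps^2}Y\,ds$ and the polygonal line tends to zero in probability.
\end{proof}

\subsection{Proof of Theorem \ref{th:sym}}\label{ss:proof}

The matrix $\Theta^\eff$ is positive definite by Lemma \ref{l:pos}. By Birkhoff's theorem, $H^\eps(t)\to tH^\eff$ almost surely. The convergence is uniform on $[0,T]$ because the $H^\eps$ are uniformly Lipschitz. Now $v^\eps$ is the image of $(\kappa^\eps,H^\eps)$ under a fixed continuous linear map. By Proposition \ref{p:clt} it therefore converges in law in $L^2(\R^d\times(0,T))$ to
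$$
v=(A^\eff W_t)\cdot\nabla\nabla u^0+tH^\eff\cdot\nabla\nabla\nabla u^0 .
$$
The spatial derivatives of $u^0$ solve the heat equation in \eqref{eq:hom}, so $v$ solves \eqref{eq:spde} by the product rule. The difference of two $L^2$-valued solutions of \eqref{eq:spde} solves this heat equation pathwise with zero initial value, and hence vanishes.

Proposition \ref{p:clt} also gives $\eps\max_{[0,T]}|\kappa^\eps|^2\to0$ in probability. So by Proposition \ref{p:rem}, $R^\eps\to0$ in probability in $L^2(\R^d\times(0,T))$. Under {\bf H5} we have $U^\eps=v^\eps+R^\eps$, and the theorem follows. \qed

\section{The non-symmetric case}\label{s:nonsym}

We now drop {\bf H5}. In \cite{PZ23,KPP26} the averages over $\T^d$ are taken against the stationary density $p$ that solves $-\partial_sp=L_s^*p$. This is our $\pi_s$: by duality and \eqref{eq:decay},
$$
\int_{\T^d}f\,p(r)\,d\xi=\int_{\T^d}(P_{s,r}f)\,p(s)\,d\xi\longrightarrow\pi_rf\qquad(s\to\infty).
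$$
Hence $\beta$, $\chi_1$, $\Theta^\eff$ and $A^\eff$ from \eqref{eq:cell} and \eqref{eq:eff} agree with the non-symmetric quantities of \cite{KPP26}. That paper assumes
\begin{itemize}
\item[\bf H6] $\beta$ is deterministic, and therefore constant.
\end{itemize}
We do not need this assumption.

\begin{theorem}\label{th:nonsym}
Assume {\bf H1}--{\bf H4}. Let the effective coefficients be given by \eqref{eq:eff}, $u^0$ by \eqref{eq:hom} and $U^\eps$ by \eqref{eq:U}. Then $\Theta^\eff$ is positive definite, and $U^\eps(x+b^\eps(t),t)$ converges in law in $L^2(\R^d\times(0,T))$ to the unique solution of \eqref{eq:spde}. Under {\bf H6}, the shift is $b^\eps(t)=\beta t/\eps$.
\end{theorem}

\begin{proof}
We have $U^\eps(x+b^\eps(t),t)=v^\eps(x,t)+R^\eps(x+b^\eps(t),t)$, and translations preserve the $L^2(\R^d)$ norm. The rest of Subsection \ref{ss:proof} did not use {\bf H5}.
\end{proof}

\begin{remark}
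Theorem \ref{th:nonsym} corrects the printed form of \cite[Theorem 2]{KPP26} in two places.

First, the convergence is stated there for $U^\eps$ without the shift. For $\beta=0$ the two formulations coincide. For a constant $\beta\ne0$, Proposition \ref{p:rem} shows that $U^\eps$ tends to zero in probability in $L^2$ of every bounded set, while its global norm converges in law to that of $v$. So the shift is necessary unless $v=0$.

Second, the formula printed there for the non-symmetric third-order tensor gives $-\E\mu_3$. To check the sign, take $d=1$ and $\Lambda\equiv1$. The solution operator of \eqref{eq:main} is then the Fourier multiplier $\exp\big(t\eps^{-2}\int a(z)(e^{-i\eps kz}-1)\,dz\big)$. Its expansion gives $H^\eff=-\frac16\int a(z)z^3dz=\mu_3$, in agreement with \eqref{eq:eff}.
\end{remark}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{l:doeblin}]
Let $a_0=\min\{a,1\}\in L^1\cap L^2$. The function $a_0*a_0$ is continuous, non-negative and not identically zero, so it is positive on an open ball $B$. Then $a_0^{*2m}$ is continuous and positive on the $m$-fold sum $B+\dots+B$, which contains a closed unit cube for some $m$. Thus $a^{*2m}\ge c$ on that cube. Keeping only the term $n=2m$ of \eqref{eq:picard}, we get for periodic $f\ge0$
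\begin{equation}\label{eq:minor}
P_{r+1,r}f\ge e^{-\Lambda^+}\frac{(\Lambda^-)^{2m}}{(2m)!}\,a^{*2m}*f\ge\delta\int_{\T^d}f\,d\xi
\end{equation}
with some $\delta\in(0,1)$.

For real periodic $f$, apply \eqref{eq:minor} to $f-\inf f$ and to $\sup f-f$. This gives $\operatorname{osc}P_{r+1,r}f\le(1-\delta)\operatorname{osc}f$, where $\operatorname{osc}=\sup-\inf$. The intervals $[\inf P_{s,r}f,\ \sup P_{s,r}f]$ decrease as $s$ grows, so they shrink exponentially fast to a point, which we call $\pi_rf$. This proves the estimate in \eqref{eq:decay}. It also shows that $\pi_r$ is a limit of probability measures in total variation, hence a probability measure. Letting $q\to\infty$ in $P_{q,s}P_{s,r}=P_{q,r}$ gives $\pi_sP_{s,r}=\pi_r$. Together with \eqref{eq:minor} this yields $\pi_r\ge\delta\,d\xi$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:bessel}]
Let $I$ be a unit cube. Write $x=\eps(n+\xi)$ with $n\in\mathbb Z^d$ and $\xi\in[0,1)^d$. The functions $k\mapsto(\eps/2\pi)^{d/2}e^{i\eps k\cdot n}$ are orthonormal on a cube of side $2\pi/\eps$ containing $I$. By Bessel's inequality,
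\begin{align*}
\int_{\R^d}\Big|\int_Ie^{ik\cdot x}G\Big(k,\frac x\eps\Big)dk\Big|^2dx
&=\eps^d\int_{[0,1)^d}\sum_n\Big|\int_Ie^{i\eps k\cdot n}e^{i\eps k\cdot\xi}G(k,\xi)\,dk\Big|^2d\xi\\
&\le(2\pi)^d\sup_{I\times\T^d}|G|^2 .
\end{align*}
Take square roots and sum over the cubes $I=m+[0,1)^d$, $m\in\mathbb Z^d$.
\end{proof}

\end{document}
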